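# Asymptotically Optimal Qubit Routing for Dense Circuits on Ion Trap QCCD Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Routers for trapped-ion Quantum Charge-Coupled Device (QCCD) architectures balance shuttles, SWAPs and parallelism by heuristic scores. We determine the best possible shuttle cost for the quantum Fourier transform (QFT) and for complete-graph QAOA. For $n=km$ qubits on a line of $k$ traps of capacity $m+1$, we execute the QFT with $n^2/(2m)$ shuttles, which is asymptotically optimal on every topology. For QAOA, a single schedule is asymptotically optimal in shuttles, SWAPs and transport rounds at once. We also prove that every router that preserves the standard gate dependency graph needs asymptotically twice as many shuttles. On the 40-qubit benchmarks of the recent parallelism-aware router, the QFT needs 37% fewer shuttles and QAOA needs 55% fewer SWAPs. All our counts are derived analytically.

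## I. Introduction

Trapped ions offer accurate gates and full connectivity inside a trap, but long ion chains are hard to control. The QCCD architecture therefore connects many small traps and moves ions between them. Each move takes time and heats the ions, so the quality of a computation depends on the router.

Ovide, Anglés-Castillo and Almudever [1] proposed a router that weighs ion movement against parallel execution. They report an average fidelity gain of 56% over [2]. Their largest gains, 120% for the QFT and 83% for QAOA, occur where shuttles and SWAPs dominate the error. Their method needs a parameter sweep for each circuit and does not tell how far its output is from optimal.

In this work, we construct asymptotically shuttle-optimal schedules for these two circuits and prove that no tuning of a dependency-preserving router can match them. Table I summarizes the results.

**Table I.** Leading terms as $k,m\to\infty$. The starred bound assumes $O(n^2/m)$ shuttles.

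| | Shuttles | SWAPs | Rounds |
|---|---|---|---|
| Lower bound, all schedules | $n^2/2m$ | $n^2/4m$ | $n$ |
| QAOA, counterflow routing | $n^2/2m$ | $n^2/4m$ | $n$ |
| QFT, zigzag routing | $n^2/2m$ | $n^2/2m$ | $O(n\log k)$ |
| Lower bound, dependency-preserving routers | $n^2/m$ | $n^2/2m$ (*) | $n$ |

Section II fixes the model and Section III reviews earlier work. Section IV gives the routing algorithms. Section V describes the comparison, Section VI presents the lower bounds and benchmark counts, and Section VII concludes.

## II. Background

### A. Linear QCCD arrays

The device has $k=2p$ traps on a line, each of capacity $c=m+1$ with $m\ge2$. It holds $n=km$ qubits, so there are $k$ vacancies. All three linear configurations of [1] have this form. We number the traps $1,\dots,k$ from the left, and also call them $L_p,\dots,L_1,R_1,\dots,R_p$.

Each trap holds an ordered chain. The operations are those of QCCDSim with gate-based swapping [3]:

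- A *gate* acts on qubits in one trap.
- A *SWAP* exchanges any two qubits in one trap.
- A *shuttle* moves an end ion across the adjoining link to the facing end of a non-full trap.

A *round* is a set of shuttles of distinct ions on distinct links, in which each trap releases ions before it accepts any. Gates and SWAPs take place between rounds. On a line, every round can be serialized.

We write SH, SW and RD for the numbers of shuttles, SWAPs and rounds. Two qubits *meet* when they share a trap. The left-to-right order of two qubits can change only through a SWAP in a trap containing both. Throughout, $o(1)$ refers to $\min(k,m)\to\infty$.

### B. Compilation of dense circuits

A *cascade* applies, for $u=1,\dots,n$ in turn, a one-qubit gate on $u$ followed by mutually commuting gates $(u,w)$ for all $w>u$. The QFT is a cascade, with its final bit reversal treated as a relabeling.

A *complete layer* has one gate on every pair, and all of these gates commute. The cost layer of complete-graph QAOA is an example. A complete layer is a cascade under any labeling.

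A schedule chooses the initial placement and executes every gate. It may reorder commuting gates, but it does not resynthesize the circuit. It is *ordered* if every qubit $x$ executes its gates in the order
$$(1,x),\dots,(x-1,x),(x,x+1),\dots,(x,n).$$
This is the order imposed by the directed acyclic graph (DAG) of the textbook circuit when gates sharing a qubit are treated as dependent.

## III. Current Landscape of QCCD Routing

### A. State of the art

Muzzle the Shuttle [2], S-SYNC [4], SHAPER [5] and the router of [1] choose moves heuristically. More recently, QCCDCert [6] verifies that compiled schedules are correct, and Kreppel et al. [7] generate compilers for devices with one gate segment. Durandau et al. [8] obtain optimal QFT sequences in a different model, with two-ion crystals and one interaction zone. We know of no earlier tight bounds for arrays of multi-ion traps.

Our constructions build on the nearest-neighbor QFT [9] and the linear swap network [10]. In distributed computing, it is known that one visit of a qubit to a module can serve all its QFT rotations there. Li et al. [11] send the qubit out and bring it back, and Vernec et al. [12] optimize the entanglement cost of the distributed QFT. Our elementary shuttle bound uses the counting argument of single-change covering designs [13].

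### B. The cost of preserving dependencies

Commutation is a familiar resource in routing [14]. The router of [1] does not use it, because it selects gates from the shared-qubit DAG. Its QFT schedules are therefore ordered for every choice of weights and threshold.

In the natural ordered schedule, all qubits sweep the array in the same direction. Since the traps are nearly full, each forward shuttle must be offset by a backward one. Our algorithms make both directions productive. Theorem 4 shows that no ordered schedule can recover this factor of two.

## IV. Zigzag and Counterflow Routing

### A. Trips and pipelining

A *trip* moves one qubit in one direction through consecutive traps, executing gates along the way. At most one SWAP before each shuttle brings the qubit to the required end of its chain.

**Lemma 1.** A feasible sequence of $b$ trips in the same direction, within $L$ consecutive links, can be executed in $b+L-1$ rounds.

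*Proof.* Number the links in the direction of travel. Let trip $i$ cross link $j$, if it uses that link, in round $i+j-1$. Trip $i+1$ then enters a trap no earlier than the round in which trip $i$ leaves it. Releases precede arrivals, so each trap sees the same sequence of operations as before. ∎

### B. Zigzag routing

**Theorem 1.** Every cascade has schedules with $\mathrm{SW}\le\mathrm{SH}$ and either of the following costs:

(a) $\mathrm{SH}=n^2/(2m)$ and $\mathrm{RD}\le n+cp(p-1)$;

(b) $\mathrm{SH}\le n^2/(2m)+O(n+k^2)$ and $\mathrm{RD}=O(n\log k)$.

*Proof.* Start with $m$ qubits per trap. Each qubit makes at most one trip, and is called *waiting* until then. The trips do not depend on the gates, so we can label the qubits in order of departure.

Every trip will visit all traps that contain waiting qubits. The traveler applies its one-qubit gate and then its gates with the waiting qubits as it meets them. These gates commute, so the cascade is executed correctly.

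(a) For $j=p,\dots,1$, phase $j$ exchanges the contents of $L_j$ and $R_j$ by $2m$ trips. Group these trips into $m+1$ batches of sizes $1,2,\dots,2,1$ and alternating directions.

The occupancies of $L_j$ and $R_j$ stay between $m-1$ and $m+1$. Each trap between them holds $m$ waiting qubits and has room for the traveler. Therefore
$$\mathrm{SH}=\sum_{j=1}^p 2m(2j-1)=2mp^2=\frac{n^2}{2m}.$$
By Lemma 1, phase $j$ takes at most $2m+(m+1)(2j-2)$ rounds. Summing over $j$ gives the bound on RD.

(b) We enlarge the batches by packing finished qubits tightly. Let $a$ and $b$ be the first and last traps with waiting qubits. When $a=b$, the remaining gates are local and routing stops.

While $a<b$, a rightward trip takes a waiting qubit from trap $a$ and parks it in the rightmost non-full trap $f$, provided $f\ge b$. A rightward batch continues until all traps from $b$ onward are full. A mirror-image leftward batch follows, and so on.

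Traps strictly between $a$ and $b$ hold their $m$ original qubits. Once a qubit is parked in $f$, all traps beyond $f$ stay full. Hence $f$ never increases, and traps $b,\dots,f-1$ contain no parked qubits. Every trip is thus feasible. The traps strictly between $b$ and $f$ are empty, so $f-b\le1+k/c$.

After $t$ trips we have $m(b-a-1)<n-t$. The next trip therefore has length at most $(n-t)/m+2+k/c$. Summing over $t$ gives the bound on SH.

Consider a rightward batch, other than the first or last batch, that starts after $t$ trips. At its start, all traps up to $a$ are full. It therefore fills $k-(b-a-1)>t/m$ vacancies. The same holds for leftward batches.

Each such batch increases $t$ by at least one and by a factor of at least $1+1/m$. So there are $O(m\log k)$ batches, and Lemma 1 gives $\mathrm{RD}\le n+k\cdot O(m\log k)=O(n\log k)$. ∎

### C. Counterflow routing

If two travelers enter a trap from opposite sides, one SWAP of the chain's ends prepares both for departure. The next schedule makes almost every SWAP serve two shuttles in this way.

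**Theorem 2.** From any placement with $m$ qubits per trap, a complete layer can be executed with
$$\mathrm{SH}=2mp^2+(p-1)(2p-1),$$
$$\mathrm{SW}\le mp(p+1)+(p-1)(p-2)-1,\qquad \mathrm{RD}=n+p-1.$$

*Proof.* Put $N=n/2$ and name the qubits $r_N,\dots,r_1,l_1,\dots,l_N$ from left to right. Number the links $-(p-1),\dots,p-1$ from left to right, and let
$$d(i)=\min\{p,\lceil i/(m-1)\rceil\}.$$

*Timetable.*

1. Qubit $r_i$ travels from $L_{\lceil i/m\rceil}$ to $R_{d(i)}$, crossing link $e$ in round $2i-1+e$.
2. Qubit $l_i$ travels from $R_{\lceil i/m\rceil}$ to $L_{d(i)}$, crossing link $e$ in round $2i-e$.
3. For $i>N-p+1$, qubit $r_i$ immediately turns back and crosses $N-i$ links. We rename it $l_{i+p-1}$, and it then obeys the timing of rule 2.
4. For $i>N-p$, qubit $l_i$ immediately turns back and crosses $N-i$ links. We rename it $r_{i+p}$, and it then obeys the timing of rule 1.

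On each link, the two directions use rounds of opposite parity, and different indices use different rounds. So no link is used twice in a round.

*Right-hand traps.* Qubit $r_i$ arrives at $R_j$ in round $2i+j-2$, for $(j-1)(m-1)<i\le N$. Call this visit number $\nu=i-(j-1)(m-1)$. The only qubit that can leave leftward in the next round is $l_{i+j-1}=l_{(j-1)m+\nu}$. For $j<p$ there are three cases.

- If $\nu<m$, this qubit is an original occupant. Swap it with $r_i$, which stays.
- If $\nu=m$, it is the last original occupant and still sits at the right end. Swap the two ends, and both qubits leave. The trap now holds $m-1$ parked qubits.
- If $\nu>m$, it arrives from the right in the same round as $r_i$. The trap holds $m+1$ qubits, and swapping the ends prepares every departure that is due.

Arrivals from the right have indices $jm+1,\dots,N+j-1$, so the third case covers all of them.

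In $R_p$, the first $m$ visitors each replace an original occupant with one SWAP. Later visitors use the spare slot one at a time and need no SWAP.

*Left-hand traps.* The first occupant to leave $L_j$ starts at its right end and departs before any arrival. Qubit $l_i$ arrives in round $2i+j-1$, as visit $\nu=i-(j-1)(m-1)$. The only qubit that can leave rightward in the next round is $r_{i+j}=r_{(j-1)m+\nu+1}$.

For $\nu<m$ this is an original occupant, which $l_i$ replaces with one SWAP. For $\nu\ge m$ and $j<p$, it arrives from the left together with $l_i$. The two join $m-1$ parked qubits, and we swap the ends. This covers all arrivals from the left, whose indices are $jm+1,\dots,N+j$. In $L_p$, visitors with $\nu\ge m$ come one at a time and need no SWAP.

*All pairs meet.* We use the original names. Any $r_i$ and $l_{i'}$ exchange sides of the central link, so their order reverses and they meet.

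Now let $i<i'$. If $r_i$ does not turn back, then $r_{i'}$ later enters the trap where $r_i$ is parked. If it does turn back, it reaches $R_j$ in round $2i+2p-2-j$. This coincides with the arrival of $r_{i'}$ for $j=p-(i'-i)$. That trap lies on the return path because $i'-i\le N-i$. The same argument, with all times shifted by one, applies to $l_i$ and $l_{i'}$. We execute each gate when its pair first meets.

*Counts.* The outward and return journeys give
$$\mathrm{SH}=2\sum_{i=1}^N\bigl(\lceil i/m\rceil+d(i)-1\bigr)+(p-1)^2=2mp^2+p(p-1)+(p-1)^2 .$$
Counting visits gives
$$\mathrm{SW}\le2\sum_{j=1}^{p-1}\bigl(N-(j-1)(m-1)\bigr)+2m-1,$$
which equals the stated bound. The last arrival is that of $l_N$, in round $n+p-1$. ∎

Further QAOA layers cost the same, because the schedule can be run alternately forward and backward.

## V. Methodology

### A. Baseline comparison

We use the main configuration of [1], with $n=40$, $k=8$ and $c=6$. Its Table II lists shuttle counts ten times those of its Table III, and we compare against the smaller figures. We read its reported SWAP totals as gate-based SWAPs, which is consistent with their being smaller than its shuttle totals.

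The baseline uses the simulator's initial placement, whereas we choose our own. For QAOA, any balanced placement will do.

### B. Benchmark circuits

We take the standard forms of the four structured benchmarks. Their two-qubit gate counts agree with those in [1]: 780 for the QFT and QAOA, 590 for the Draper adder, and 305 for the Cuccaro adder. Theorems 1(a) and 2 cover the first two.

The *Draper adder* applies a QFT to one 20-qubit register, then commuting phases between the two registers, then the inverse QFT. Place the transformed register in the four central traps. Its QFT costs 40 shuttles by Theorem 1(a).

Phases $j=4,3$ of the same construction then carry every qubit of the other register through these four traps, at a cost of $70+50$ shuttles. Reversing the QFT trips costs 40 more. Thus $\mathrm{SW}\le\mathrm{SH}=200$.

For the *Cuccaro adder*, interleave the registers with five qubits per trap. The circuit sweeps up and then down the triples of positions $(2i+1,2i+2,2i+3)$, with a gate on positions 39 and 40 in between. Each link cuts exactly one triple, whose isolated qubit sits at the facing end of its chain. Shuttling that qubit across and back costs $2\cdot2\cdot7=28$ shuttles in total, with no SWAPs. This gain comes from placement and does not use commutation.

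## VI. Results

### A. Optimality

**Theorem 3.** Every schedule in which all pairs meet satisfies
$$\mathrm{SH}\ge\frac{n(n-c)}{2m},\qquad \mathrm{SW}\ge\frac1{2m}\binom{n-m}{2},\qquad \mathrm{RD}\ge n-k .$$
The first bound holds for any number of traps of capacity $c$ and any topology.

*Proof.* At most $nm/2$ pairs share a trap initially, and each shuttle brings together at most $m$ new pairs. This gives the first bound.

Qubits that meet are at distance at most $m$ in the left-to-right order. Initially $\binom{n-m}{2}$ pairs are farther apart, and shuttles preserve the order. A SWAP moves two qubits by at most $m$ positions, so each gains at most $m$ new qubits within distance $m$. This gives the second bound.

Each half of the array always holds at least $n/2-p$ qubits. If each half had a qubit that never left it, those two would never meet. So we may assume that every qubit starting on the left crosses the central link. The number of rightward crossings is then at least the initial left population. By conservation, the number of leftward crossings is at least the final left population. The link is therefore used at least $n-k$ times, and at most once per round. ∎

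Theorem 1(a) is thus within a factor $n/(n-c)$ of the minimum shuttle count, even on a fully connected device. Theorem 2 is within a factor $1+o(1)$ of all three minima simultaneously.

### B. Comparison with the state of the art

**Table II.** Shuttles / SWAPs for 40 qubits. The third column takes each minimum separately over the line, ring and grid of [1]. Our SWAP counts are upper bounds.

| Circuit | [1], line | [1], best topology | This work, line | Theorem 3 |
|---|---|---|---|---|
| QFT | 253 / 239 | 237 / 183 | **160 / 160** | 136 / 60 |
| QAOA | 253 / 236 | 253 / 236 | **181 / 105** or **160 / 160** | 136 / 60 |
| Draper | 442 / 401 | 340 / 293 | **200 / 200** | – |
| Cuccaro | 409 / 294 | 235 / 67 | **28 / 0** | – |

On all four circuits, our schedules on a line use fewer shuttles and fewer SWAPs than [1] reports on any topology. The counterflow schedule takes 43 rounds, and the QFT schedule takes at most 112.

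### C. Limits of dependency-preserving routing

**Theorem 4.** The minimum shuttle count of an ordered schedule is $(1+o(1))\,n^2/m$. Moreover, every ordered schedule with $\mathrm{SH}=O(n^2/m)$ has $\mathrm{SW}\ge(1-o(1))\,n^2/(2m)$.

The idea is that the gate order gives each qubit a slowly changing direction in which its partners must pass it. Limited capacity forces about as many ions to pass it the other way.

*Proof.* For the upper bound, place the qubits in label order, $m$ per trap. Move qubits $1,2,\dots$ in turn rightward through the unfinished qubits. After the traveler executes its gates in a newly entered trap, shuttle that trap's lowest remaining unfinished qubit one step left. The unfinished qubits stay sorted by trap and packed to the left. The cost is $2m\sum_{j=1}^k(j-1)<n^2/m$.

For the lower bounds we may assume $\mathrm{SH}=O(n^2/m)$. Serialize the schedule. Fix an integer $K\ge6$. Implied constants below do not depend on $K$.

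**Step 1: choice of scale.** Let $y_t(x)$ be the trap of $x$ at time $t$, and put
$$\sigma_t(x,z)=\operatorname{sign}\bigl(y_t(z)-y_t(x)\bigr).$$
Let $P_t(x)\in\mathbb Z^2$ be the latest gate of $x$, initially $(0,x)$. Distances in $\mathbb Z^2$ are measured in the maximum norm.

Suppose $q$ shuttles in direction $d=\pm1$. Its *bystanders* are the other qubits in the source and target traps, and there are at most $2m$ of them. For each bystander $x$, the value $\sigma(x,q)$ changes by $d$. No other pair is affected.

Call each combination of a shuttle and a bystander an *event*. Its *span* is the current distance between $P(x)$ and $P(q)$. There are $O(n^2)$ events.

For $h_i=K^{2i}\max(k,c)$, $i=1,\dots,K$, the intervals $[h_i/K,5h_i]$ are disjoint. So for some $h=h_i$, with $\delta=h/K$, only $O(n^2/K)$ events have span in $[\delta,5h]$. Call these events *critical*. Note that $k,c\le h/K^2$ and $h=o(n)$.

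**Step 2: nearby gates have matching directions.** Consider gates $g=(u,w)$ for which $u$, $w-u$ and $n-w$ all exceed $h$. Let $t^-(g)$ and $t^+(g)$ be the first and last times at which both $P(u)$ and $P(w)$ are within $\delta$ of $g$. Define
$$\mathrm{in}(g)=\sigma_{t^-(g)}(u,w),\qquad \mathrm{out}(g)=\sigma_{t^+(g)}(w,u).$$
If both equal $+1$, then $u$ passes from the left of $w$ to its right.

Two such gates $g=(u,w)$ and $g'=(u',w')$ form a *couple* if $u'<w$ and both $u'-u$ and $w'-w$ lie in $(h,5h)$. The couple is *sound* if $\mathrm{out}(g)=\mathrm{in}(g')\ne0$. We claim that the number $U$ of unsound couples is $O(n^2h^2/K)$.

The gates $(u,w')$ and $(u',w)$ both occur after $g$ and before $g'$. Let $t_1<t_2$ be their times. Then $t^+(g)<t_1<t_2<t^-(g')$.

Suppose $(u,w')$ comes first. Follow the pair $\{u,w\}$ from $t^+(g)$ to $t_1$, the pair $\{w,w'\}$ from $t_1$ to $t_2$, and the pair $\{u',w'\}$ from $t_2$ to $t^-(g')$.

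In each period, the two points $P$ of the followed pair lie in the rectangle $[u,u']\times[w,w']$, so their distance is at most $5h$. In the middle period they lie on opposite sides of the rectangle, so their distance exceeds $h$. In the other periods they lie on the two sides meeting at $g$ or $g'$, and their distance is at least $\delta$ by the definition of $t^\pm$.

Any event of the followed pair is therefore critical. If there is none, then
$$\mathrm{out}(g)=\sigma_{t_1}(w,u)=\sigma_{t_1}(w,w')=\sigma_{t_2}(w,w')=\sigma_{t_2}(u',w')=\mathrm{in}(g'),$$
because $u,w'$ share a trap at $t_1$ and $u',w$ share a trap at $t_2$.

If $(u',w)$ comes first, follow $\{u,u'\}$ in the middle period. The same chain of equalities holds with $\sigma(u',u)$ in place of $\sigma(w,w')$.

A critical event spoils $O(h^2)$ couples, since it fixes two of the four labels and its points $P$ locate the other two within $5h$. If the common value in the chain is zero, three of the four qubits share a trap at $t_1$. Choosing the gate at $t_1$, the third qubit and the last label shows that this happens for $O(n^2ch)$ couples. The claim follows.

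**Step 3: orientations.** Tile the plane with $h\times h$ cells. Keep the cells inside the triangle of gates that are at distance more than $10h$ from its sides. This discards $O(nh)$ gates.

For a kept cell $C$, let $C^\pm=C\pm(2h,2h)$. Any two gates from different cells among $C^-,C,C^+$ form a couple. Let $U_C$ count the unsound ones, so that $\sum_C U_C\le2U$.

Choose $g^-\in C^-$ and $g^+\in C^+$ independently and uniformly. If $(g^-,g^+)$, $(g^-,g)$ and $(g,g^+)$ are all sound, then
$$\mathrm{in}(g)=\mathrm{out}(g^-)=\mathrm{in}(g^+)=\mathrm{out}(g)\neq0 .$$
The expected number of $g\in C$ for which one of these couples is unsound is at most $U_C/h^2$. Hence there is a sign $\theta(C)$ with $\mathrm{in}(g)=\mathrm{out}(g)=\theta(C)$ for all but at most $U_C/h^2$ gates of $C$.

Call such a gate *regular* if it is also more than $\delta$ from the boundary of its cell. The number of regular gates is
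$$G\ge\tfrac12n^2-O(n^2/K)-o(n^2).\tag{1}$$

While $P(x)$ lies in a kept cell $C$, give $x$ the orientation $\theta(x)=\theta(C)$ if $x$ is the second coordinate of $P(x)$, and $\theta(x)=-\theta(C)$ if it is the first. At other times set $\theta(x)=1$. Each qubit has $O(n/h)$ periods of constant orientation.

Call an event *aligned* if the direction of the shuttle equals the orientation of the bystander. Let $g=(u,w)$ be a regular gate in $C$. Throughout $[t^-(g),t^+(g)]$ we have $\theta(w)=-\theta(u)=\theta(C)$. During this time, $\sigma(w,u)$ goes from $-\theta(C)$ to $\theta(C)$ in unit steps.

At least two of these steps equal $\theta(C)$. In each, either $u$ moves in direction $\theta(w)$ or $w$ moves in direction $\theta(u)$. Different gates concern different pairs, so there are at least $2G$ aligned events.

**Step 4: capacity.** Let $A_j$ be the number of ions in traps $1,\dots,j$. Since there are only $k$ vacancies, $|A_j-mj|\le k$. For $x$ in trap $y$, define
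$$\Phi(x)=\sum_q\sigma(x,q)+m(2y-1)-n=(my-A_y)+\bigl(m(y-1)-A_{y-1}\bigr).$$
Thus $|\Phi(x)|\le2k$.

Consider a shuttle in direction $d$ with $\beta$ bystanders, $\gamma$ of which give aligned events. It changes $\Phi$ by $d$ for each bystander, by $d(2m-\beta)$ for the mover, and by zero for all other qubits. Hence
$$\sum_x\theta(x)\,\Delta\Phi(x)\ge\gamma-(\beta-\gamma)-(2m-\beta)=2\gamma-2m .$$

Sum this over all shuttles. For each qubit, the left side telescopes to at most $4k$ on each period of constant orientation. Its total is therefore $O(kn^2/h)=O(n^2/K^2)$, and so
$$m\,\mathrm{SH}\ge2G-O(n^2/K^2).\tag{2}$$

**Step 5: SWAPs.** For each regular gate $g=(u,w)$, some SWAP during $[t^-(g),t^+(g)]$ reverses the order of the pair so that $u$ passes $w$ in direction $\theta(w)$. Equivalently, $w$ passes $u$ in direction $\theta(u)$. Charge the gate to that SWAP.

A SWAP receives at most one charge for the swapped pair itself. Each of the at most $m-1$ qubits between them is passed once in each direction, and so contributes at most one further charge. Therefore
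$$m\,\mathrm{SW}\ge G.\tag{3}$$

Insert (1) into (2) and (3). Letting $\min(k,m)\to\infty$ and then $K\to\infty$ proves both bounds. ∎

Theorem 4 covers every initial placement, scoring function and look-ahead depth. It is an asymptotic statement, and Table II does not rely on it.

### D. Consequences for fidelity

Suppose routing multiplies the fidelity by $e^{-E}$, where $E=\alpha\,\mathrm{SH}+\lambda\,\mathrm{SW}$ for fixed $\alpha>0$ and $\lambda\ge0$. Any schedule with $E=O(n^2/m)$ has $\mathrm{SH}=O(n^2/m)$. So by Theorem 4, every ordered schedule has
$$E\ge(1-o(1))\,(2\alpha+\lambda)\,\frac{n^2}{2m}.$$

For the QFT, zigzag routing replaces $2\alpha+\lambda$ by $\alpha+\lambda$. For a complete layer, counterflow routing halves the whole exponent. By Theorem 3, it is asymptotically optimal for every choice of weights, including any additional weight on rounds, so no parameter sweep is needed.

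This model omits accumulated heating, and rounds do not measure the time spent on gates inside traps. We ran no simulations and claim no QCCDSim fidelities or execution times.

## VII. Conclusions

On a linear QCCD array, the optimal shuttle count of the QFT and of a complete QAOA layer is asymptotically $n^2/(2m)$. Routers that preserve the standard gate DAG, including the parallelism-aware router of [1], need twice as many. For complete layers, shuttles, SWAPs and transport rounds can be minimized together to leading order. The schedules already reduce both movement counts on all four structured benchmarks at 40 qubits.

Our algorithms do not address unstructured circuits, such as the random benchmarks of [1]. For the QFT, it remains open whether the factor of two in SWAPs and the logarithmic factor in rounds can be removed.
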